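\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Int{\mathbb{Z}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\Comp{\mathbb{C}}
\newcommand\Proj{\mathbb{P}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Alt{\mathfrak{A}}
\newcommand\Cat{\operatorname{Cat}}
\newcommand\GL{\mathbf{GL}}
\newcommand\mult{\operatorname{mult}}
\newcommand\ep{\varepsilon}
\renewcommand\tilde{\widetilde}

\title{A Short Proof of the Existence Criterion\\ for Generalized Parking Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W$ be an irreducible finite complex reflection group with reflection representation $V$.
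Ito and Okada determined the positive integers $k$ for which $w \mapsto k^{\dim V^w}$ is a character
or a permutation character of $W$, and those for which its $q$-analogue is a graded character.
We give a short proof of their theorem in full. It needs no computer, no character tables and no
Cherednik algebras. The graded representations come from equivariant polynomial maps, which we
obtain by lifting the Frobenius map through a sum over reflections. The permutation representations
come from perturbing the same maps.
\end{abstract}

\section{Introduction}

\subsection{Background}

The symmetric group $\Sym_n$ permutes the $(n+1)^{n-1}$ parking functions of length $n$, and a
permutation with $c$ cycles fixes $(n+1)^{c-1}$ of them. Haiman \cite{Haiman} related this action to a
quotient of a polynomial ring and to a finite quotient of the root lattice. Its analogues for other
reflection groups, called parking spaces, are studied in \cite{Sommers, ARR}.
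Their characters have the following common form.

\begin{definition}
Let $W \subset \GL(V)$ be a finite complex reflection group and $k$ a positive integer.
For $w \in W$, with fixed space $V^w$, put
$$
\varphi_k(w) = k^{\dim V^w},
\qquad
\tilde{\varphi}_k(w) = \frac{\det(1-q^k w)}{\det(1-qw)}.
$$
\end{definition}

The function $\tilde{\varphi}_k$ tends to $\varphi_k$ as $q \to 1$. Ito and Okada \cite{IO} call a
representation affording either function a \emph{generalized parking space}, and they decided when
one exists. The purpose of this paper is to simplify the proof of their result.

\subsection{Main Theorem}

Let $r = \dim V$. Write $d_1, \dots, d_r$ for the degrees of $W$ and $e_1, \dots, e_r$ for its
\emph{coexponents}, that is, the codegrees increased by $1$. The number of reflecting hyperplanes is
$\sum_i e_i$, so the two $q$-Catalan numbers of \cite{IO} can be written as
$$
\Cat_k(W,q) = \prod_{i=1}^r \frac{1-q^{k+d_i-1}}{1-q^{d_i}},
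\qquad
\Cat^*_k(W,q) = \prod_{i=1}^r \frac{q^{e_i}-q^k}{1-q^{d_i}}.
$$

\begin{theorem}[Ito--Okada {\cite[Theorem~1.4]{IO}}]
\label{thm:main}
Let $W$ be an irreducible finite complex reflection group and $k$ a positive integer.
\begin{enumerate}
\item[(A)] The following three conditions are equivalent.
\begin{enumerate}
\item[(i)] Some graded representation of $W$ has graded character $\tilde{\varphi}_k$.
\item[(ii)] $\Cat_k(W,q)$ and $\Cat^*_k(W,q)$ are both polynomials in $q$.
\item[(iii)] The integer $k$ satisfies
$$
\begin{array}{ll}
\gcd(k,n)=1 & \text{if } W=\Sym_n, \\
k \equiv 1 \bmod m & \text{if } W=C_m, \text{ or } W=G(m,p,n) \text{ with } n \ge 3 \text{ or } p<m, \\
k \equiv \pm 1 \bmod m & \text{if } W=G(m,m,2), \\
(k \bmod M) \in R & \text{if $W$ is exceptional, with $M$ and $R$ as in Table~\ref{tab:main}.}
\end{array}
$$
\end{enumerate}
\item[(B)] If $W$ is not a dihedral group $G(m,m,2)$, they are also equivalent to each of the following.
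\begin{enumerate}
\item[(iv)] $\varphi_k$ is a character of $W$.
\item[(v)] $\varphi_k$ is a permutation character of $W$.
\end{enumerate}
\item[(C)] If $W=G(m,m,2)$, then each of (iv) and (v) is equivalent to the following.
\begin{enumerate}
\item[(iii')] Either $k=1$, or $k \ge m-1$ and $k^2-1$ is divisible by $2m$ (for even $m$) or by $m$ (for odd $m$).
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{table}[tbp]
\caption{The exceptional groups. The columns $M$ and $R$ define condition (iii). The other columns are
standard data \cite{BMR, LT}, in the notation of Subsection~\ref{sec:notation}.}
\label{tab:main}
\centering
\medskip
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|rl|llrrl}
$W$ & $M$ & $R$ & degrees $d_i$ & coexponents $e_i$ & $z$ & $h$ & $K$ \\
\hline
$G_4$ & 6 & 1,3 & 4,6 & 1,3 & 2 & 6 & $\Rat(\zeta_3)$ \\
$G_5$ & 6 & 1 & 6,12 & 1,7 & 6 & 12 & $\Rat(\zeta_3)$ \\
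$G_6$ & 12 & 1,9 & 4,12 & 1,9 & 4 & 12 & $\Rat(\zeta_{12})$ \\
$G_7$ & 12 & 1 & 12,12 & 1,13 & 12 & 18 & $\Rat(\zeta_{12})$ \\
$G_8$ & 12 & 1,5 & 8,12 & 1,5 & 4 & 12 & $\Rat(\zeta_4)$ \\
$G_9$ & 24 & 1,17 & 8,24 & 1,17 & 8 & 24 & $\Rat(\zeta_8)$ \\
$G_{10}$ & 12 & 1 & 12,24 & 1,13 & 12 & 24 & $\Rat(\zeta_{12})$ \\
$G_{11}$ & 24 & 1 & 24,24 & 1,25 & 24 & 36 & $\Rat(\zeta_{24})$ \\
$G_{12}$ & 24 & 1,11,17,19 & 6,8 & 1,11 & 2 & 12 & $\Rat(\sqrt{-2})$ \\
$G_{13}$ & 24 & 1,17 & 8,12 & 1,17 & 4 & 18 & $\Rat(\zeta_8)$ \\
$G_{14}$ & 24 & 1,19 & 6,24 & 1,19 & 6 & 24 & $\Rat(\zeta_3,\sqrt{-2})$ \\
$G_{15}$ & 24 & 1 & 12,24 & 1,25 & 12 & 30 & $\Rat(\zeta_{24})$ \\
$G_{16}$ & 30 & 1,11 & 20,30 & 1,11 & 10 & 30 & $\Rat(\zeta_5)$ \\
$G_{17}$ & 60 & 1,41 & 20,60 & 1,41 & 20 & 60 & $\Rat(\zeta_{20})$ \\
$G_{18}$ & 30 & 1 & 30,60 & 1,31 & 30 & 60 & $\Rat(\zeta_{15})$ \\
$G_{19}$ & 60 & 1 & 60,60 & 1,61 & 60 & 90 & $\Rat(\zeta_{60})$ \\
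$G_{20}$ & 30 & 1,19 & 12,30 & 1,19 & 6 & 30 & $\Rat(\zeta_3,\sqrt5)$ \\
$G_{21}$ & 60 & 1,49 & 12,60 & 1,49 & 12 & 60 & $\Rat(\zeta_{12},\sqrt5)$ \\
$G_{22}$ & 60 & 1,29,41,49 & 12,20 & 1,29 & 4 & 30 & $\Rat(\zeta_4,\sqrt5)$ \\
\hline
$G_{23}$ & 10 & 1,5,9 & 2,6,10 & 1,5,9 & 2 & 10 & $\Rat(\sqrt5)$ \\
$G_{24}$ & 14 & 1,9,11 & 4,6,14 & 1,9,11 & 2 & 14 & $\Rat(\sqrt{-7})$ \\
$G_{25}$ & 6 & 1 & 6,9,12 & 1,4,7 & 3 & 12 & $\Rat(\zeta_3)$ \\
$G_{26}$ & 6 & 1 & 6,12,18 & 1,7,13 & 6 & 18 & $\Rat(\zeta_3)$ \\
$G_{27}$ & 30 & 1,19,25 & 6,12,30 & 1,19,25 & 6 & 30 & $\Rat(\zeta_3,\sqrt5)$ \\
$G_{28}$ & 6 & 1,5 & 2,6,8,12 & 1,5,7,11 & 2 & 12 & $\Rat$ \\
$G_{29}$ & 20 & 1,9,13,17 & 4,8,12,20 & 1,9,13,17 & 4 & 20 & $\Rat(\zeta_4)$ \\
$G_{30}$ & 30 & 1,11,19,29 & 2,12,20,30 & 1,11,19,29 & 2 & 30 & $\Rat(\sqrt5)$ \\
$G_{31}$ & 60 & 1,13,17,29,37,41,49,53 & 8,12,20,24 & 1,13,17,29 & 4 & 30 & $\Rat(\zeta_4)$ \\
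$G_{32}$ & 30 & 1,7,13,19 & 12,18,24,30 & 1,7,13,19 & 6 & 30 & $\Rat(\zeta_3)$ \\
$G_{33}$ & 6 & 1 & 4,6,10,12,18 & 1,7,9,13,15 & 2 & 18 & $\Rat(\zeta_3)$ \\
$G_{34}$ & 42 & 1,13,19,25,31,37 & 6,12,18,24,30,42 & 1,13,19,25,31,37 & 6 & 42 & $\Rat(\zeta_3)$ \\
$G_{35}$ & 6 & 1,5 & 2,5,6,8,9,12 & 1,4,5,7,8,11 & 1 & 12 & $\Rat$ \\
$G_{36}$ & 6 & 1,5 & 2,6,8,10,12,14,18 & 1,5,7,9,11,13,17 & 2 & 18 & $\Rat$ \\
$G_{37}$ & 30 & 1,7,11,13,17,19,23,29 & 2,8,12,14,18,20,24,30 & 1,7,11,13,17,19,23,29 & 2 & 30 & $\Rat$
\end{tabular}
\end{table}

The proof in \cite{IO} controls the multiplicity of every irreducible character in $\tilde{\varphi}_k$.
For the infinite families it uses greatest common divisors of specialized Schur functions, characters
of wreath products and a divisibility property of Stirling numbers. For the exceptional groups it uses
computer calculations and the Orlik--Solomon tables of restricted arrangements.

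The closest work to ours is that of Stack and Williams \cite{SW}. They classify the faithful
$W$-stable homogeneous systems of parameters of a common degree, and this gives a second proof of (A).
For the exceptional groups their main source of such systems is a theorem of Gordon and Griffeth
\cite{GG}, which rests on rational Cherednik algebras and the freeness theorem for Hecke algebras.
They add eight ``seed'' systems for $G_4$, $G_6$, $G_{23}$, $G_{27}$, and further constructions for the
groups that are not well-generated. For the existence of the permutation representations they quote
\cite{IO}.

\subsection{Strategy of proof}

Like \cite{Haiman, SW}, we pass through systems of parameters. For representations $V$ and $U$ of $W$
of equal dimension, a \emph{finite map of degree $k$} from $V$ to $U$ will mean a $W$-equivariant
polynomial map $\Theta : V \to U$, homogeneous of degree $k$, with $\Theta^{-1}(0)=\{0\}$.
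Consider one more condition:
\begin{enumerate}
\item[(vi)] There is a finite map $V \to V$ of degree $k$.
\end{enumerate}
The implications
$$
\text{(vi)} \implies \text{(i)} \implies \text{(ii)},
\qquad
\text{(vi)} \implies \text{(v)} \implies \text{(iv)}
$$
are proved for all groups at once (the last is trivial). For (A) and (B) it then remains to prove
(iii) $\implies$ (vi), (ii) $\implies$ (iii) and, outside the dihedral case, (iv) $\implies$ (iii).
Part (C) is a direct calculation.

Two observations account for most of the simplification.
\begin{enumerate}
\item[(a)] Write each reflection as $s = 1-v_s\alpha_s$, with $v_s$ a vector and $\alpha_s$ a linear form.
By Schur's lemma, the sum of $\alpha_s(x)v_s$ over a conjugacy class is a multiple of $x$. Hence, for a
suitable prime $\ell$, the sum of $\alpha_s(x)^\ell v_s$ (with a Galois twist on $v_s$) reduces to the
Frobenius map in characteristic $\ell$, and so it is finite (Proposition~\ref{prop:frobenius}).
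This replaces the Cherednik algebra, and it applies whether or not $W$ is well-generated.
\item[(b)] Adding a small multiple of the identity to an equivariant map splits a multiple zero into
zeros of smaller multiplicity. An induction then gives (vi) $\implies$ (v) for any finite linear
group (Proposition~\ref{prop:permutation}).
\end{enumerate}
In addition, one lemma (Lemma~\ref{lem:ramified}) takes the place of the eight seeds, and the necessity
of (iii) is reduced to congruences that can be checked by hand.

Several ingredients are borrowed. The maps for $\Sym_n$, and the idea of composing maps of prime degree,
come from \cite[Proposition~2.5.4]{Haiman}; this construction is usually attributed to Kraft.
Composition with Galois twists, and the special role of $G_4$, $G_6$, $G_{23}$, $G_{27}$, appear in
\cite{SW}. From \cite{IO} we keep the use of the two Catalan numbers as obstructions, and the
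decomposition of $\varphi_k$ for dihedral groups. Lifting Frobenius equivariantly by averaging is known
when $\ell \nmid \#W$ (see \cite[Theorem~4.7, Example~4.8]{Hayashi}), whereas (a) allows $\ell \mid \#W$.
The perturbation in (b) is modelled on the equation $\Theta(x)=x$ of \cite{ARR} and on the equivariant
index of a vector field \cite{EG}; the induction spares us from proving that its solutions are simple.

\subsection{Organization}

Section~2 contains the arguments that do not depend on the classification. Sections~3, 4, 5 and 6 treat
$\Sym_n$, $G(m,p,n)$, the dihedral groups and the exceptional groups in turn. Section~7 has some remarks.

\subsection{Notations}
\label{sec:notation}

We put $\zeta_n = e^{2\pi\sqrt{-1}/n}$ and $\mu_n = \langle \zeta_n \rangle$. The letter $\ell$ always
denotes a prime. For an irreducible $W$, let $K$ be the field generated by the traces of its elements
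on $V$, and put
$$
z = \gcd(d_1,\dots,d_r),
\qquad
h = \frac{1}{r}\sum_{i=1}^r (d_i+e_i-1).
$$
We use the following standard facts \cite{LT}. The representation $V$ can be realized over $K$. The
order of $W$ is $d_1 \cdots d_r$, and its centre is $\mu_z$. There are $\sum_i (d_i-1)$ reflections,
so $rh$ is the number of reflections plus the number of reflecting hyperplanes.

\section{Preliminaries}

\subsection{$q$-Catalan numbers and multiplicities}

We need the classical identities of Solomon \cite{Solomon} and Orlik--Solomon \cite{OS}:
$$
\frac{1}{\#W}\sum_{w \in W} \frac{\det(1-uw)}{\det(1-qw)} = \prod_{i=1}^r \frac{1-uq^{d_i-1}}{1-q^{d_i}},
\qquad
\frac{1}{\#W}\sum_{w \in W} \frac{\det(1-uw^{-1})}{\det(1-qw)} = \prod_{i=1}^r \frac{1-uq^{e_i}}{1-q^{d_i}}.
$$

\begin{prop}
\label{prop:catalan}
Condition (i) implies (ii). Each of (ii) and (iv) implies
\begin{equation}
\label{eq:div}
\#W \ \text{ divides both } \ \prod_{i=1}^r (k+d_i-1) \ \text{ and } \ \prod_{i=1}^r (k-e_i).
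\end{equation}
\end{prop}

\begin{proof}
Put $u=q^k$ in the first identity and $u=q^{-k}$ in the second, and use
$\det(w)^{-1}\det(1-q^kw) = (-q^k)^r\det(1-q^{-k}w^{-1})$. This shows that $\Cat_k(W,q)$ and
$\Cat^*_k(W,q)$ are the multiplicities of the trivial character and of $\det$ in $\tilde{\varphi}_k$.
Hence (i) implies (ii).

Statement \eqref{eq:div} says that the two values at $q=1$ are integers. Under (iv) they are
multiplicities in a character. Under (ii) they are values of polynomials with integer coefficients,
because the denominator $\prod_i(1-q^{d_i})$ is monic up to sign.
\end{proof}

\begin{lemma}
\label{lem:congruence}
Assume (iv), and let $\ell \mid k$. If $V^w=0$, then $V^{w^\ell}=0$.
\end{lemma}

\begin{proof}
An integer-valued character $\chi$ satisfies $\chi(w^\ell) \equiv \chi(w)^\ell \bmod \ell$, as one sees by
raising the sum of the eigenvalues to the $\ell$-th power. So $k^{\dim V^{w^\ell}} \equiv 1 \bmod \ell$.
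\end{proof}

\subsection{Finite maps and characters}

The first statement is well known (\cite[\S 2.5]{Haiman}, \cite[Proposition~4.2]{BR}).

\begin{prop}
\label{prop:koszul}
Condition (vi) implies (i).
\end{prop}

\begin{proof}
The components of a finite map $\Theta : V \to V$ form a regular sequence in $S=\Comp[V]$, and they span
a copy of $V^*$ in degree $k$. The Koszul complex $S \otimes \bigwedge^\bullet V^*$ is therefore an
equivariant resolution of $S/(\Theta)$, and this quotient has graded character
$\det(1-q^kw^{-1})/\det(1-qw^{-1})$. Take the dual of each graded piece.
\end{proof}

Let $F$ be a holomorphic map between vector spaces of equal dimension, with an isolated zero at $v$.
Its multiplicity $\mult_v(F)$ is the dimension of the local ring at $v$ modulo the components of $F$;
it is $1$ if the spaces are zero. We recall three properties \cite[\S 5]{AGV}.
\begin{itemize}
\item $\mult_v(F) \ge 1$, with equality exactly when $dF_v$ is invertible.
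\item If $v$ is the only zero of $F$ in a closed ball centred at $v$, then a small perturbation of $F$
has finitely many zeros in the ball, all interior, and their multiplicities add up to $\mult_v(F)$.
\item If $F$ is homogeneous of degree $k$ on $\Comp^d$, then $\mult_0(F)=k^d$.
\end{itemize}

\begin{prop}
\label{prop:permutation}
Let $G \subset \GL(V)$ be a finite group, and let $F$ be a $G$-equivariant holomorphic map from a
neighbourhood of $0$ to $V$, with an isolated zero at $0$. Then there is a finite $G$-set $Y$ with
$$
\# Y^g = \mult_0(F|_{V^g}) \qquad (g \in G).
$$
In particular, (vi) implies (v).
\end{prop}

\begin{proof}
By equivariance $F$ maps $V^g$ into $V^g$, so the right-hand side makes sense. We use induction on
$\nu=\mult_0(F)$, for all $G$ simultaneously. If $\nu=1$, then $dF_0$ is invertible, and so is its
restriction to each $V^g$. We take $Y$ to be a point.

Let $\nu>1$. Fix a $G$-stable closed ball $B$ around $0$ that contains no other zero of $F$. Put
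$F_\ep(x)=F(x)+\ep x$, where $\ep$ is small and $dF_0+\ep$ is invertible, and let $Z$ be the set of
zeros of $F_\ep$ in $B$. The multiplicities of these zeros add up to $\nu$, and $0$ is a zero of
multiplicity $1$. Hence every $v \in Z$ has multiplicity less than $\nu$.

The map $x \mapsto F_\ep(v+x)$ is equivariant for the stabilizer $G_v$, so by induction it has a
$G_v$-set $Y_v$. Put $Y=\bigsqcup_v G \times_{G_v} Y_v$, where $v$ runs over representatives of the orbits
in $Z$. Then $Y$ maps equivariantly to $Z$. If $g$ fixes $v \in Z$, then $g$ has
$\mult_v(F_\ep|_{V^g})$ fixed points in the fibre over $v$. This holds by construction for the
representatives, and by conjugation for the other points. Therefore
$$
\# Y^g = \sum_{v \in Z \cap V^g} \mult_v(F_\ep|_{V^g}) = \mult_0(F|_{V^g}).
$$
If $F$ is a finite map of degree $k$, the last number is $k^{\dim V^g}$.
\end{proof}

\subsection{Lifting the Frobenius map}

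For an automorphism $\tau$ of the field $\Comp$, let $V^\tau$ be the representation obtained by applying
$\tau$ to the matrices of $W$. Its isomorphism class depends only on $\tau|_K$.

\begin{lemma}
\label{lem:compose}
If there are finite maps $V \to V^\tau$ and $V \to V^{\tau'}$ of degrees $k$ and $k'$, then there is a
finite map $V \to V^{\tau\tau'}$ of degree $kk'$.
\end{lemma}

\begin{proof}
Applying $\tau$ to the coefficients of the second map gives a finite map $V^\tau \to V^{\tau\tau'}$.
Compose it with the first.
\end{proof}

Let $W$ be irreducible, and let $M$ be an even integer with $K \subset \Rat(\zeta_M)$. For $k$ prime to
$M$, let $\sigma_k$ denote an automorphism of $\Comp$ with $\sigma_k(\zeta_M)=\zeta_M^k$.

\begin{prop}
\label{prop:frobenius}
Suppose that $\ell \nmid M$, and that $\ell \nmid h$ or $\ell \nmid \#W$. Then there is a finite map
$V \to V^{\sigma_\ell}$ of degree $\ell$.
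\end{prop}

\begin{proof}
Write $\sigma=\sigma_\ell$. Let $\mathcal{O}$ be the localization of $\Int[\zeta_M]$ at a prime
$\mathfrak{p}$ above $\ell$. It is a discrete valuation ring, $\sigma$ preserves it, and
$\sigma(a) \equiv a^\ell \bmod \mathfrak{p}$ for $a \in \mathcal{O}$. Choosing a basis of a $W$-stable
$\mathcal{O}$-lattice, we may assume that $W \subset \GL_r(\mathcal{O})$.

Let $C$ be a conjugacy class of reflections, with nontrivial eigenvalue $\ep_C$. By Schur's lemma,
$\sum_{s \in C}(1-s)$ is a scalar matrix. Taking traces, the scalar is
$$
\gamma_C = \frac{\#C \cdot (1-\ep_C)}{r} \in \mathcal{O}.
$$
We claim that some $\gamma_C$ is a unit. If the pointwise stabilizer of a hyperplane has order $e$, then
it contains $e-1$ reflections, and they contribute $\sum_{\ep \in \mu_e}(1-\ep)=e$ to $r\sum_C \gamma_C$.
Hence $\sum_C \gamma_C=h$, which proves the claim if $\ell \nmid h$. If $\ell \nmid \#W$, then every
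$\gamma_C$ is a unit, since $\#C$ and $1-\ep_C$ both divide $\#W$ in $\mathcal{O}$.

Fix such a class $C$ and an element $s \in C$, with centralizer $W_s$. As $1-s$ has rank one, we can
write $1-s=v\alpha$ with a column $v$ and a row $\alpha$ over $\mathcal{O}$. Define
\begin{equation}
\label{eq:theta}
\Theta(x) = \sum_{g \in W/W_s} (\alpha g^{-1}x)^\ell \, \sigma(gv).
\end{equation}
Each $y \in W_s$ satisfies $yv=uv$ and $\alpha y^{-1}=u^{-1}\alpha$ for some root of unity
$u \in \Rat(\zeta_M)$. Since $M$ is even, $u \in \mu_M$, and so $\sigma(u)=u^\ell$. Thus each term of
\eqref{eq:theta} depends only on the coset $gW_s$. Replacing $g$ by $wg$ gives
$\Theta(wx)=\sigma(w)\Theta(x)$.

Let $x^{(\ell)}$ be the column with entries $x_1^\ell,\dots,x_r^\ell$. Modulo $\mathfrak{p}$ we have
$(\alpha g^{-1}x)^\ell \equiv \sigma(\alpha g^{-1})\,x^{(\ell)}$ as polynomials, whence
$$
\Theta(x) \equiv \sigma\Bigl(\sum_{g \in W/W_s} g(1-s)g^{-1}\Bigr) x^{(\ell)}
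= \sigma(\gamma_C)\, x^{(\ell)} \pmod{\mathfrak{p}}.
$$
The resultant of the $r$ components of $\Theta$ is therefore nonzero modulo $\mathfrak{p}$. So it is
nonzero, and $\Theta^{-1}(0)=\{0\}$.
\end{proof}

\section{Symmetric groups}

Let $W=\Sym_n$ act on $V=\{x \in \Comp^n : \sum_i x_i=0\}$. The degrees are $2,\dots,n$.

\begin{proof}[Proof of (iii) $\implies$ (vi)]
We recall the argument of \cite[Proposition~2.5.4]{Haiman}. By composition we may assume that $k$ is a
prime $\ell \nmid n$. Put $\Theta(x)_i=x_i^\ell-\frac1n\sum_j x_j^\ell$. If $\Theta(x)=0$ with $x \ne 0$,
then after rescaling all the $x_i$ lie in $\mu_\ell$. Reducing $\sum_i x_i=0$ modulo $1-\zeta_\ell$ gives
$\ell \mid n$, a contradiction.
\end{proof}

\begin{proof}[Proof of (ii) $\implies$ (iii) and (iv) $\implies$ (iii)]
Suppose that a prime $\ell$ divides both $k$ and $n$. At $q=\zeta_\ell$, the numerator
$\prod_{j=1}^{n-1}(1-q^{k+j})$ of $\Cat_k(W,q)$ vanishes to order $n/\ell-1$ and the denominator to
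order $n/\ell$. So (ii) fails. An $n$-cycle $w$ has $V^w=0$ and $\dim V^{w^\ell}=\ell-1$, so (iv) fails
by Lemma~\ref{lem:congruence}.
\end{proof}

\section{$G(m,p,n)$}

Let $m \ge 2$ and $p \mid m$. The group $W=G(m,p,n)$ consists of the $n \times n$ monomial matrices
whose nonzero entries lie in $\mu_m$ and have product in $\mu_{m/p}$. In this section we take
$n \ge 3$, or $n=2$ and $p<m$, or $W=C_m=G(m,1,1)$. The degrees are $m,2m,\dots,(n-1)m$ and $nm/p$.
If $p<m$, the coexponents are $1,m+1,\dots,(n-1)m+1$.

\begin{proof}[Proof of (iii) $\implies$ (vi)]
Take $\Theta(x)=(x_1^k,\dots,x_n^k)$.
\end{proof}

\begin{proof}[Proof of (ii) $\implies$ (iii)]
Put $q=\zeta_m$. If $n \ge 3$, the denominator of $\Cat_k(W,q)$ vanishes at least twice, so $m$ divides
$k+d_i-1$ for two indices $i$. For one of them $m \mid d_i$. If $n \le 2$, the denominator of
$\Cat^*_k(W,q)$ vanishes, so $k \equiv e_i \bmod m$ for some $i$. In both cases $k \equiv 1 \bmod m$.
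\end{proof}

\begin{proof}[Proof of (iv) $\implies$ (iii)]
Put $a=(k-1)/m$. We must show that $a \in \Int$. Let $D$ be the group of diagonal matrices
$t=(t_1,\dots,t_n)$ in $W$. Write $[P]$ for $1$ or $0$ according as $P$ is true or false, so that
$\varphi_k(t)=\prod_i k^{[t_i=1]}$.

The average over $D$ of a function $f$ on $\mu_m^n$ is the sum of the averages over $\mu_m^n$ of
$f(t)(t_1\cdots t_n)^{-c}$, where $c$ runs over the multiples of $m/p$ in $\Int/m\Int$. In one variable,
$$
\frac1m\sum_{t \in \mu_m} k^{[t=1]}t^{-c} = a+[c=0],
\qquad
\frac1m\sum_{t \in \mu_m} k^{[t=1]}(1-t^{\pm1})t^{-c} = [c=0]-[c=\pm1].
$$
This gives the following averages. In each line only $c=0$ contributes.
$$
\begin{array}{l|l|l}
\text{case} & f(t) & \text{average over } D \\
\hline
n=1 & \varphi_k(t) & a+1 \\
n \ge 2,\ p<m & \varphi_k(t)(1-t_1) & (a+1)^{n-1} \\
n \ge 3,\ p=m \ge 3 & \varphi_k(t)(1-t_1)(1-t_2^{-1}) & (a+1)^{n-2}
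\end{array}
$$
By (iv), each $f$ is a virtual character of $D$, so its average is an integer. Since $a$ is rational,
it follows that $a \in \Int$.

There remains $W=G(2,2,n)$ with $n \ge 3$. Let $w$ be the product of a negative cycle on the first
$n-1$ coordinates and the sign change of the last. Its characteristic polynomial is
$(X^{n-1}+1)(X+1)$, so $V^w=0$ and $V^{w^2} \ne 0$. By Lemma~\ref{lem:congruence}, $k$ is odd.
\end{proof}

\section{Dihedral groups}

Let $W=G(m,m,2)$ with $m \ge 3$. The degrees are $2$ and $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (A)]
If (ii) holds, the numerator $(1-q^{k+1})(1-q^{k+m-1})$ of $\Cat_k(W,q)$ vanishes at $\zeta_m$, which
gives (iii). For (iii) $\implies$ (vi), take $\Theta(x)=(x_1^k,x_2^k)$ if $k \equiv 1 \bmod m$, and
$\Theta(x)=(x_2^k,x_1^k)$ if $k \equiv -1 \bmod m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (C)]
Let $s_1$, $s_2$ be two reflections generating $W$, and let $\eta_j$ be the permutation character on
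$W/\langle s_j \rangle$. The sum $\eta_1+\eta_2$ takes the value $2m$ at the identity, $2$ at the
reflections and $0$ elsewhere. The corresponding values of $\varphi_k$ are $k^2$, $k$ and $1$. Hence, as
in \cite{IO},
$$
\varphi_k = 1+\frac{k-1}{2}(\eta_1+\eta_2)+b\,\eta_{\mathrm{reg}},
\qquad
b=\frac{(k-1)(k-m+1)}{2m},
$$
where $\eta_{\mathrm{reg}}$ is the regular character. If $m$ is odd, then $\eta_1=\eta_2$. So (v) follows from
\begin{equation}
\label{eq:dihedral}
\text{$b$ is a nonnegative integer, and $k$ is odd if $m$ is even.}
\end{equation}
Conversely, (iv) implies \eqref{eq:dihedral}. Indeed, $\det$ has multiplicity $b$, and for even $m$ the
linear character $s_1 \mapsto 1$, $s_2 \mapsto -1$ has multiplicity $b+(k-1)/2$.

It remains to compare \eqref{eq:dihedral} with (iii'). We have $b \ge 0$ exactly when $k=1$ or
$k \ge m-1$. Also $2mb=k^2-1-m(k-1)$. For odd $m$ this number is even, so $b \in \Int$ exactly when
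$m \mid k^2-1$. For even $m$, either condition forces $k$ to be odd, and then $b \in \Int$ exactly when
$2m \mid k^2-1$.
\end{proof}

\section{Exceptional groups}

In this section $M$ and $R$ are those of Table~\ref{tab:main}.

\subsection{Proof of (ii) $\implies$ (iii) and (iv) $\implies$ (iii)}

By Proposition~\ref{prop:catalan}, it is enough to deduce (iii) from \eqref{eq:div}. Two consequences of
\eqref{eq:div} hold for every $W$:
\begin{equation}
\label{eq:rules}
k \equiv 1 \bmod z,
\qquad
\text{each prime divisor of $\#W$ divides some $k-e_i$}.
\end{equation}
The second is clear. For the first, suppose that a prime power $\ell^b$ divides $z$ but not $k-1$.
Then it divides every $d_i$ and no $k+d_i-1$, which contradicts \eqref{eq:div}.

In all but eight rows of Table~\ref{tab:main}, $M$ is the least common multiple of $z$ and some primes
dividing $\#W$, and $R$ is exactly the set of residues allowed by \eqref{eq:rules} for $z$ and these
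primes. For example, for $G_{22}$ we get $k \equiv 1 \bmod 4$, $k \equiv \pm1 \bmod 3$ and
$k \equiv \pm1 \bmod 5$, that is, $k \equiv 1,29,41,49 \bmod 60$. Each of the other eight rows needs
one more congruence.

For $G_{12}$ and $G_{14}$, the product $(k-1)(k-e_2)$ is divisible by $16$, and its factors differ by
$2$ modulo $4$. So one factor is divisible by $8$, and $k \equiv 1,3 \bmod 8$. For $G_{13}$ and $G_{15}$
the product is divisible by $32$, so again one factor is divisible by $8$, and $k \equiv 1 \bmod 8$.

For $G_{25}$ and $G_{35}$ we need $2 \nmid k$, and for $G_{33}$ and $G_{36}$ we need $3 \nmid k$. Suppose
the contrary, and discard from \eqref{eq:div} the factors that are prime to $2$, respectively $3$.
\begin{itemize}
\item For $G_{25}$, $8$ divides $k+8$ and $k-4$, which is impossible.
\item For $G_{36}$, $81$ divides $k+9$ and $k-9$, which is impossible.
\item For $G_{35}$, $128$ divides $(k+4)(k+8)$ and $(k-4)(k-8)$, hence their difference $24k$.
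So $16 \mid k$, and then $(k+4)(k+8)$ is not divisible by $64$.
\item For $G_{33}$, $81$ divides $(k+3)(k+9)$ and $(k-9)(k-15)$, hence their difference $36(k-3)$.
So $k \equiv 3 \bmod 9$, and then $(k+3)(k+9)$ is not divisible by $27$.
\end{itemize}
Together with \eqref{eq:rules}, these congruences give $R$ in the eight rows. \qed

\subsection{Proof of (iii) $\implies$ (vi) when $\gcd(k,M)=1$}

In every row of Table~\ref{tab:main}, $M$ is even and $K \subset \Rat(\zeta_M)$. Every prime divisor of
$h$ divides $M$, except for the prime $5$ in the row of $G_{15}$, which does not divide
$\#G_{15}=288$. So Proposition~\ref{prop:frobenius} applies to every $\ell \nmid M$, and
Lemma~\ref{lem:compose} gives:
\begin{equation}
\label{eq:coprime}
\text{for every $k$ prime to $M$, there is a finite map $V \to V^{\sigma_k}$ of degree $k$.}
\end{equation}
The automorphism $\sigma_k$ fixes $\zeta_n$ (for $n \mid M$), $\sqrt5$, $\sqrt{-2}$, $\sqrt{-7}$ when
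$$
k \equiv 1 \bmod n, \qquad k \equiv \pm1 \bmod 5, \qquad k \equiv 1,3 \bmod 8, \qquad k \equiv 1,2,4 \bmod 7,
$$
respectively. Comparing the columns $R$ and $K$, we see that $\sigma_k$ fixes $K$ whenever $k$ is prime
to $M$ and satisfies (iii). Then $V^{\sigma_k} \cong V$, and (vi) holds. \qed

\subsection{Proof of (iii) $\implies$ (vi) when $\gcd(k,M)>1$}

Only four residues in Table~\ref{tab:main} are not prime to $M$. They belong to $G_4$ and $G_6$, where
$\gcd(k,M)=3$, and to $G_{23}$ and $G_{27}$, where $\gcd(k,M)=5$. Since $G_4 \subset G_6$ and
$G_{23} \subset G_{27}$, it will suffice to find maps of degree $3$ for $G_6$ and of degree $5$ for $G_{27}$.

We use the following classical descriptions \cite{LT}. The group $G_6/\mu_4$ is the tetrahedral group
$\Alt_4$, whose orbits on $\Proj^1$ have at least $4$ points. The group $G_{27}/\mu_6$ is the Valentiner
group $\Alt_6$, whose orbits on $\Proj^2$ have at least $36$ points (\cite{Wiman}, \cite[\S 2]{Crass}).
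The $45$ reflections of $G_{27}$ have order $2$ and are all conjugate.

Put $(\ell,\delta)=(3,\sqrt{-3})$ for $G_6$ and $(\ell,\delta)=(5,\sqrt5)$ for $G_{27}$. In both cases
$$
d_1=\ell+1, \qquad \ell \equiv -1 \bmod z, \qquad K=K_0(\delta) \ \text{ with } \ K_0=\Rat(\zeta_z) \ne K.
$$

\begin{lemma}
\label{lem:ramified}
Let $W=G_6$ or $G_{27}$. For every automorphism $\tau$ of $\Comp$ with $\tau(\zeta_z)=\zeta_z^{\ell}$,
there is a finite map $V \to V^\tau$ of degree $\ell$.
\end{lemma}

\begin{proof}
We first show that the character $\psi$ of $S^\ell(V^*)$ takes its values in $K_0$. The value $\psi(w)$
lies in $K$, and it is the coefficient of $q^\ell$ in $1/\det(1-qw^{-1})$. If the order $n$ of $w$ is
prime to $\ell$, then $\psi(w) \in K \cap \Rat(\zeta_{nz})$. This field is $K_0$, because $\ell$ ramifies
in $\Rat(\delta)$ and not in $\Rat(\zeta_{nz})$.

If $\ell \mid n$, then the image of $w$ in $\Alt_4$ or $\Alt_6$ has order exactly $\ell$. So $w=ug$ with
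$u \in \mu_z$ and $g$ of order $\ell$. The eigenvalues of $g$ are distinct. For $G_6$ this is because
$g$ is not a scalar. For $G_{27}$ it is because $g$ is conjugate to $g^{-1}$, as in $\Alt_6$, so that its
eigenvalues have the form $1,\zeta,\zeta^{-1}$. Hence $1/\det(1-qg^{-1})=P(q)/(1-q^\ell)$ for a
polynomial $P$ of degree less than $\ell$ with $P(0)=1$. Thus $\psi(g)=1$ and $\psi(w)=u^{-\ell} \in K_0$.

Let $\chi$ be the character of $V$. The space of equivariant polynomial maps $V \to V^\tau$ that are
homogeneous of degree $\ell$ has dimension
$$
\frac{1}{\#W}\sum_{w \in W}\psi(w)\,\tau(\chi(w)).
$$
All the automorphisms $\tau$ under consideration agree on $K_0$. So these integers are Galois conjugate,
and hence equal. One such $\tau$ is complex conjugation. For it, $V^\tau \cong V^*$, and the differential
of an invariant of degree $\ell+1$ is a nonzero map. Therefore a nonzero map $\Theta$ exists for every $\tau$.

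It remains to show that the zero set of $\Theta$ in $\Proj(V)$, which is $W$-stable, is empty. For $G_6$
it has at most $3$ points, so it contains no orbit. For $G_{27}$, let $f$ be the greatest common divisor
of the three quintic components of $\Theta$. Each element of $W$ multiplies $f$ by a scalar. If $f$ is
not constant, then it is not invariant, since $\deg f<d_1$. So some reflection sends $f$ to $-f$. Then
$f$ vanishes on its hyperplane, and hence on all $45$ hyperplanes, which is impossible. Thus $f$ is
constant. By B\'ezout's theorem the zero set has at most $25$ points, so again it contains no orbit.
\end{proof}

Now let $W$ be one of the four groups, and let $k$ satisfy (iii) with $\gcd(k,M)=\ell$. Write
$k=\ell^j k'$ with $j \ge 1$ and $k'$ prime to $M$. Lemma~\ref{lem:ramified} (restricted to the
subgroup, if $W=G_4$ or $G_{23}$) gives finite maps $V \to V^{\tau_i}$ of degree $\ell$ for
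$1 \le i \le j$, and the signs $\tau_i(\delta)/\delta$ may be prescribed freely. Choose them so that
$\tau=\tau_1\cdots\tau_j\sigma_{k'}$ fixes $\delta$. By \eqref{eq:coprime} and Lemma~\ref{lem:compose},
there is a finite map $V \to V^\tau$ of degree $k$.

For $G_4$ and $G_{23}$ we have $K=\Rat(\delta)$. For $G_6$ and $G_{27}$ we have $K=\Rat(\zeta_z,\delta)$,
and $\tau(\zeta_z)=\zeta_z^k=\zeta_z$ because $k \equiv 1 \bmod z$. In every case $\tau$ fixes $K$, so
$V^\tau \cong V$ and (vi) holds. \qed

\medskip
By the Shephard--Todd classification, Sections~3--6 cover all irreducible groups, and
Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}

\subsection{Explicit maps}

For a Weyl group, formula \eqref{eq:theta} with $M=2$ reads
$$
\Theta(x)=\sum_{\alpha}\alpha(x)^\ell\,\alpha^\vee,
$$
where $\alpha$ runs over the positive roots of one suitably chosen length. It is finite for every odd
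prime $\ell$ not dividing the Coxeter number. Composites of these maps give explicit modules
$\Comp[V]/(\Theta)$ with graded character $\tilde{\varphi}_k$ for all odd $k$ prime to the Coxeter number.

\subsection{Uniform proof}

Nothing in Section~2 uses the classification. The passage from (ii) to (vi) still goes through the list
in (iii), so the problem raised in \cite{IO} of proving the equivalence of (i) and (ii) without the
classification is not settled here.

\begin{thebibliography}{99}

\bibitem{ARR}
D.~Armstrong, V.~Reiner and B.~Rhoades,
Parking spaces,
Adv. Math. {\bf 269} (2015), 647--706.

\bibitem{AGV}
V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko,
\emph{Singularities of Differentiable Maps, Volume I},
Birkh\"auser, 1985.

\bibitem{BR}
D.~Bessis and V.~Reiner,
Cyclic sieving of noncrossing partitions for complex reflection groups,
Ann. Comb. {\bf 15} (2011), 197--222.

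\bibitem{BMR}
M.~Brou\'e, G.~Malle and R.~Rouquier,
Complex reflection groups, braid groups, Hecke algebras,
J. Reine Angew. Math. {\bf 500} (1998), 127--190.

\bibitem{Crass}
S.~Crass,
Solving the sextic by iteration: a study in complex geometry and dynamics,
Experiment. Math. {\bf 8} (1999), 209--240.

\bibitem{EG}
W.~Ebeling and S.~M.~Gusein-Zade,
Equivariant indices of vector fields and 1-forms,
arXiv:1307.2054.

\bibitem{GG}
I.~Gordon and S.~Griffeth,
Catalan numbers for complex reflection groups,
Amer. J. Math. {\bf 134} (2012), 1491--1502.

\bibitem{Haiman}
M.~Haiman,
Conjectures on the quotient ring by diagonal invariants,
J. Algebraic Combin. {\bf 3} (1994), 17--76.

\bibitem{Hayashi}
K.~Hayashi,
Frobenius lifts on invariant subrings, with applications to rational double points and perfectoid towers,
arXiv:2611.33994.

\bibitem{IO}
Y.~Ito and S.~Okada,
On the existence of generalized parking spaces for complex reflection groups,
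arXiv:1508.06846.

\bibitem{LT}
G.~I.~Lehrer and D.~E.~Taylor,
\emph{Unitary Reflection Groups},
Cambridge Univ. Press, 2009.

\bibitem{OS}
P.~Orlik and L.~Solomon,
Unitary reflection groups and cohomology,
Invent. Math. {\bf 59} (1980), 77--94.

\bibitem{Solomon}
L.~Solomon,
Invariants of finite reflection groups,
Nagoya Math. J. {\bf 22} (1963), 57--64.

\bibitem{Sommers}
E.~Sommers,
A family of affine Weyl group representations,
Transform. Groups {\bf 2} (1997), 375--390.

\bibitem{SW}
J.~Stack and N.~Williams,
Posh parking spaces,
arXiv:2610.07280.

\bibitem{Wiman}
A.~Wiman,
\"Uber eine einfache Gruppe von 360 ebenen Collineationen,
Math. Ann. {\bf 47} (1896), 531--556.

\end{thebibliography}

\end{document}
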